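# Local Measurement and the Peres–Wootters Conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two observers each hold a copy of the same qubit, prepared in one of three equally likely trine states. They may measure their own qubits and exchange any number of classical messages. Peres and Wootters (1991) conjectured that they must extract less information about the state than a joint measurement, which yields 1.369 bits. We prove this: no local protocol yields more than 1.36 bits. We also prove the companion conjecture that two-way communication helps, by showing that the one-way optimum is 1.2304 bits and can be exceeded. Finally, for any number of observers with one copy each, the best local conditional entropy and error probability exceed their joint counterparts by a factor bounded away from one.

## 1 Introduction

This paper asks how much separated observers can learn about a quantum state of which each holds a copy. The state is one of three qubit states spaced evenly on a great circle of the Bloch sphere. The observers are limited to local operations and classical communication (LOCC). They may measure as gently as they like, adapt to each other's results, and continue for any number of rounds.

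The case of two observers, the *double trine*, was introduced by Peres and Wootters (1991) in the paper that began the study of LOCC. They found a joint measurement that yields 1.369 bits of mutual information, while their best local protocol, found numerically, yields about 1.262 bits. Their work raised two conjectures. The first is that local protocols are strictly worse than joint measurements, although the states are unentangled. The second is that the best local protocols need communication in both directions. Chitambar and Hsieh (2013) proved both statements with error probability in place of information. To our knowledge, the conjectures for information, the measure for which they were posed, have remained open.

We prove both. Theorem 1 bounds the information from every local protocol by 1.36 bits, whatever the number of rounds. Theorem 2 determines the one-way optimum and gives a three-step protocol that exceeds it. Theorem 3 shows that the relative advantage of joint measurement persists as copies and observers are added.

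The argument for Theorem 1 runs as follows. Everything an observer has done so far can be summarized by a point in the unit disc. Call the two points $r$ and $s$. They form a martingale in which only one point moves at a time. We show that every such martingale from the origin that ends with $|r|=|s|=1$ satisfies
$$\mathbb E\,\mathrm{Re}(r^2s+rs^2)\le 4/3 .$$
Reproducing the joint measurement would require the value $\sqrt2$. An entropy inequality then converts the shortfall into a loss of information. The same cubic inequality gives an explicit gap for error probability.

## 2 Related Literature

The closest work is Chitambar and Hsieh (2013). They show that the minimum error probability for the double trine, about 0.0286, cannot be approached by LOCC. They also show that the one-way optimum is about 0.0670 and that a two-way protocol attains about 0.0647. Their impossibility proof uses a criterion of Kleinmann et al. (2011) and gives no numerical gap. Cohen (2019) gives another proof. Chitambar et al. (2014) show that LOCC does not attain the minimum error for $N$ copies of the trine, for each fixed $N$. Our Theorem 3 gives a multiplicative gap that is uniform in $N$ and also covers information.

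Separations are known for other ensembles. Massar and Popescu (1995) treat two copies of a uniformly random qubit under a fidelity criterion. Bennett et al. (1999) prove an information deficit for nine orthogonal product states of two qutrits. They introduced the device of making a protocol continuous and stopping it partway, which was developed by Childs et al. (2013) and which we use for Theorem 3.

A common way to bound LOCC is to allow all measurements whose effects are product operators. That cannot work here, because Wootters (2005) constructed such a measurement that yields 1.369 bits. We instead use functions that are concave in each observer's variable separately. This duality is due to Aumann and Hart (1986), and it has been applied to classical interactive communication by Ma and Ishwar (2013) and Braverman et al. (2013).

Optimal *joint* measurements for equiangular ensembles are studied by Decker (2005), Englert and Řeháček (2010), Holevo and Utkin (2025), and Arulandu (2026). The last two papers bound entropy from below by quadratic forms. Our Lemma 6 is a special case of such a bound, and we include a short proof because we need the cases of equality. None of our proofs requires a joint measurement to be optimal.

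## 3 Model

An unknown index $J$ is uniform on $\mathbb Z_3$. Each of $N\ge2$ observers holds a qubit in the state $\psi_J$, where
$$\psi_j=\big(\cos(2\pi j/3),\,-\sin(2\pi j/3)\big).$$
When $N=2$ we call the observers Alice and Bob.

A *protocol* is a finite tree. At each node one observer applies a quantum instrument to her own system, which may include ancillas, and announces the outcome. Announcing every outcome is without loss, since it can be ignored. A protocol is *one-way* if Alice acts once and then Bob acts once. Our bounds do not depend on the size of the tree, so by continuity they also hold for measurements that are limits of protocols.

We consider two losses: the conditional entropy $H$ of $J$ given the outcomes, in nats, and the error probability $P$ of the best guess of $J$. The information obtained is $(\ln 3-H)/\ln 2$ bits. For $x\in\mathbb R_+^3$ with sum $S$, define
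$$\Phi_H(x)=\sum_j x_j\ln\frac{S}{x_j},\qquad \Phi_P(x)=S-\max_j x_j .$$
Both functions are concave, symmetric and homogeneous of degree one.

Our benchmark is the *square-root measurement*. The states $\psi_j^{\otimes N}$ have pairwise inner product $g=(-1/2)^N$. Let $w$ be the unique solution in $(-1/2,1)$ of
$$g=\frac{2w+w^2}{1+2w^2}.\tag{1}$$
The right side is increasing on this interval. The three permutations of $(1,w,w)/\sqrt{1+2w^2}$ have the same inner products as the states, so they are the coordinates of the states in some orthonormal basis of their span. Measuring in this basis always gives a posterior that is a permutation of $(1-2p,p,p)$, where $p=w^2/(1+2w^2)$. We write $H_N^*$ and $P_N^*$ for the resulting losses. For $N=2$,
$$p=\frac{3-2\sqrt2}{12},\qquad H_2^*=0.149646\ldots,\qquad P_2^*=0.028595\ldots,$$
and the information is $1.36906\ldots$ bits.

We next describe protocols in classical terms.

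**Definition 1.** A *splitting process* is a martingale $(r_1,\dots,r_N)$ on a finite tree such that each $r_k$ starts at $0$ and lies in the closed unit disc of $\mathbb C$, and only one coordinate moves at each node. It is *complete* if it ends with $|r_k|=1$ for all $k$.

By Jensen's inequality at each node, a function that is concave in each coordinate separately has expected terminal value at most its value at the origin. Equality holds if the function is affine in each coordinate. Unless stated otherwise, expectations refer to terminal values. Let
$$n_j=e^{2\pi ij/3},\qquad a_j(r)=\mathrm{Re}(r\,\overline{n_j}),\qquad x_j=\prod_{k=1}^N\big(1+a_j(r_k)\big).$$

**Lemma 1.** *Let $\Phi$ be $\Phi_H$ or $\Phi_P$. The corresponding loss of any protocol is at least $\frac13\mathbb E\,\Phi(x)$ for some complete splitting process. For a one-way protocol, the process can be chosen so that $r_1$ makes all its moves before $r_2$ moves. Conversely, for every splitting process some protocol has loss exactly $\frac13\mathbb E\,\Phi(x)$.*

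*Proof.* The effect of reaching a node is a product $A_1\otimes\dots\otimes A_N$ of positive semidefinite $2\times2$ matrices. When observer $k$ acts, the new values of $A_k$ sum to the old one and the other factors do not change.

Give each node the probability $\prod_k\frac12\mathrm{tr}A_k$, and discard nodes of probability zero. With $X,Z$ the Pauli matrices, set
$$r_k=\frac{\mathrm{tr}(A_kZ)+i\,\mathrm{tr}(A_kX)}{\mathrm{tr}A_k}.$$
This is a splitting process, and $\langle\psi_j|A_k|\psi_j\rangle=\frac12\mathrm{tr}A_k\,(1+a_j(r_k))$. The probability of a leaf given $J=j$ is therefore its assigned probability times $x_j$. Hence the loss is $\frac13\mathbb E\,\Phi(x)$.

To complete the process, split each final $r_k$ between the endpoints of a chord through it. This does not increase $\mathbb E\,\Phi(x)$, because $\Phi$ is concave and $x$ is affine in $r_k$. In a one-way protocol, Alice's extra split depends only on her own outcome, so it can be made before Bob moves.

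For the converse, let $A_k$ be $I+(\mathrm{Re}\,r_k)Z+(\mathrm{Im}\,r_k)X$ times the product of the transition probabilities of $k$'s moves so far. If a step changes $r_k$, then $|r_k|<1$ before the step and $A_k$ is invertible. The step is implemented by the Kraus operators $(A_k')^{1/2}A_k^{-1/2}$, where $A_k'$ ranges over the new values. Any other step is a coin toss. ∎

At the end of a complete process, the $x_j$ have natural signed square roots. For $r=e^{i\theta}$, put $\zeta_j(r)=\sqrt2\cos(\theta/2+2\pi j/3)$. These numbers are defined up to a common sign. They satisfy $\zeta_j^2=1+a_j$ and $\sum_j\zeta_j=0$, and therefore $\zeta_{j+1}\zeta_{j+2}=-\frac12(1-2a_j)$. With $z_j=\prod_k\zeta_j(r_k)$, we obtain
$$z_j^2=x_j,\qquad z_{j+1}z_{j+2}=g\,b_j,\qquad\text{where } b_j=\prod_{k=1}^N\big(1-2a_j(r_k)\big).\tag{2}$$
Both $x_j$ and $b_j$ are affine in each coordinate, so they are martingales with mean one.

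## 4 Local and Joint Measurement

We treat in turn two observers with unrestricted communication, two observers with one-way communication, and many observers. In the first two subsections $N=2$ and we write $(r,s)=(r_1,r_2)$.

### 4.1 Unrestricted Communication

**Theorem 1.** *Every protocol for the double trine has $H>0.156$. It therefore yields less than $1.36$ bits, which is at least $0.009$ bits less than the square-root measurement.*

The first two steps of the proof also give an explicit form of the gap of Chitambar and Hsieh (2013).

**Corollary 1.1.** *Every protocol for the double trine has $P\ge\frac{65}{162}-\frac{7\sqrt2}{27}>0.0345$.*

*Proof of Theorem 1.* By Lemma 1 it suffices to consider a complete splitting process. There are six steps.

*Step 1. A Cubic Inequality.* This step is where we use that the observers move one at a time.

**Lemma 2.** *Every complete splitting process satisfies $\mathbb E\,\mathrm{Re}(r^2s+rs^2)\le4/3$.*

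A move by Alice raises the expectation of the cubic by at most $|s|$ times the expected increase in $|r|^2$, and symmetrically for Bob. The function $M$ below bounds the total gain that remains available.

*Proof of Lemma 2.* Define the symmetric function
$$M(\rho,\sigma)=\tfrac43-\tfrac13\max(\rho,\sigma)^3-\max(\rho,\sigma)\min(\rho,\sigma)^2,$$
and let $U(r,s)=\mathrm{Re}(r^2s+rs^2)+M(|r|,|s|)$. Checking the cases $\rho\le\sigma$ and $\rho\ge\sigma$ shows that
$$M(\rho,\sigma)=\tfrac43-\tfrac13\sigma^3-\sigma\rho^2-\tfrac13(\rho-\sigma)_+^3 .$$
Consequently,
$$U(r,s)=\Big[\mathrm{Re}(r^2s)-|s||r|^2\Big]-\tfrac13\big(|r|-|s|\big)_+^3+\Big[\mathrm{Re}(rs^2)+\tfrac43-\tfrac13|s|^3\Big].$$

Fix $s$. The first bracket is a nonpositive quadratic form in $r$, so it is concave. The function $(|r|-|s|)_+^3$ is convex in $r$, and the last bracket is affine in $r$. Thus $U$ is concave in $r$, and by symmetry it is concave in $s$. It follows that $\mathbb E\,U\le U(0,0)=4/3$. Since $M(1,1)=0$, this proves the lemma. ∎

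*Step 2. Coordinates for the Outcomes.* Write a terminal point as $r=e^{i(u+\gamma)}$ and $s=e^{i(u-\gamma)}$ with $|\gamma|\le\pi/2$. Put $c=\cos\gamma\in[0,1]$ and $t=\cos3u$. Then $x_j=z_j^2$ with
$$z_j=c+\cos(u-2\pi j/3),\qquad S=\sum_jz_j^2=3c^2+\tfrac32 .$$
We also have $\mathrm{Re}(r\bar s)=2c^2-1$ and $\mathrm{Re}(r^2s+rs^2)=2ct$. Since $\mathrm{Re}(r\bar s)$ is affine in each coordinate, its expectation is zero. Together with Lemma 2, this gives
$$\mathbb E\,c^2=\tfrac12,\qquad \mathbb E\,ct\le\tfrac23 .\tag{3}$$

Replacing $u$ by $-u$ or by $u+2\pi/3$ permutes the $z_j$ and preserves $t$. We may therefore take $u\in[0,\pi/3]$, so that $z_0\ge z_1\ge z_2$, and write $F(c,t)=\frac13\Phi_H(x)$. The next three steps prove that, for all $c$ and $t$,
$$F(c,t)\ge 0.97c^2-0.2178-\frac{ct}{6}.\tag{4}$$

*Step 3. Dependence on the Angle.* For $c\ge1/2$, the entropy grows at a definite rate as $t$ decreases.

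**Lemma 3.** *If $\frac12\le c\le1$, then $F(c,t)\ge F(c,1)+c(1-t)/6$.*

*Proof of Lemma 3.* By continuity it suffices to show that $-\partial_tF\ge c/6$ for $|t|<1$. In this range the $z_j$ are distinct. The numbers $z_j-c$ are the roots of $4v^3-3v=t$, so
$$\frac{dz_j}{dt}=\frac{1}{4\prod_{i\ne j}(z_j-z_i)}.$$
We have $3F=S\ln S-\sum_jz_j^2\ln z_j^2$, and $S=\sum_j z_j^2$ does not depend on $t$. Hence
$$-\partial_tF=\frac13\sum_j\frac{z_j\ln|z_j|}{\prod_{i\ne j}(z_j-z_i)} .$$
The sum is the second divided difference of $z\ln|z|$ at $z_0,z_1,z_2$.

Let $\varphi$ be the triangular probability density on $[z_2,z_0]$ with peak at $z_1$. Its mean is $(z_0+z_1+z_2)/3=c$. Because $\varphi'$ is piecewise constant, direct integration shows that the second divided difference of any absolutely continuous function $G$ equals $-\frac12\int G'\varphi'$. Put $q(y)=\varphi(y)-\varphi(-y)$. This function is Lipschitz, has compact support, and vanishes at $0$. Using $\int\varphi'=0$ and integrating by parts, we get
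$$-\partial_tF=-\frac16\int_{\mathbb R}\ln|z|\,\varphi'(z)\,dz=\frac16\int_0^\infty\frac{q(y)}{y}\,dy .\tag{5}$$

We claim that $q\ge0$ on $(0,\infty)$ and that $\int_0^\infty q\ge c$. Both are clear if $z_2\ge0$, so suppose $z_2<0$. Since $z_1+z_2=2c-\cos u\ge0$, the density $\varphi$ is increasing on $[z_2,-z_2]$. This gives $q\ge0$. Next, we have
$$z_1-z_2\ge2|z_2|,\qquad z_0-z_2=\sqrt3\sin(u+\pi/3)\ge\tfrac32,\qquad |z_2|\le1-c.$$
The mass of $\varphi$ on the negative axis is therefore
$$\frac{z_2^2}{(z_0-z_2)(z_1-z_2)}\le\frac{1-c}{3}.$$
Thus $\int_0^\infty q\ge1-\frac23(1-c)\ge c$, as claimed.

Finally, $\int_0^\infty yq(y)\,dy=c$. By the Cauchy–Schwarz inequality, the last integral in (5) is at least $c^2/c=c$. ∎

*Step 4. The Case $c\ge1/2$.* By Lemma 3, inequality (4) in this range follows from the case $t=1$. Let $f(c)=F(c,1)$.

**Lemma 4.** *The function $\Delta(c)=f(c)+c/6-0.97c^2+0.2178$ is positive on $[\frac12,1]$.*

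*Proof of Lemma 4.* At $t=1$ we have $z_0=c+1$ and $z_1=z_2=c-\frac12$. For $c>\frac12$, differentiation gives
$$3f'=2\sum_jz_j\ln\frac{S}{z_j^2},\qquad 3f''=2\sum_j\ln\frac{S}{z_j^2}-\frac{18}{S}\ \ge\ 4\ln\frac{S}{z_1^2}-\frac{18}{S}.$$
The ratio $S/z_1^2$ is decreasing in $c$. It equals $51$ at $c=\frac34$ and $18$ at $c=1$. Hence
$$3f''\ge4\ln51-8>7\ \text{ on }(\tfrac12,\tfrac34],\qquad 3f''\ge4\ln18-\tfrac{96}{17}>5.9\ \text{ on }[\tfrac34,1].$$
In both ranges $f''>1.94$, so $\Delta$ is convex.

At $c_0=1/\sqrt2$ we have $S=3$ and $z_1^2/S=(3-2\sqrt2)/12$. Substituting gives $f(c_0)=0.149646\ldots$ and $f'(c_0)=1.205975\ldots$. Thus $\Delta(c_0)>0.00029$ and $0<\Delta'(c_0)<0.001$. By convexity, $\Delta\ge0.00029-0.001(c_0-\frac12)>0$ on $[\frac12,1]$. ∎

*Step 5. The Case $c\le1/2$.* If $c\le\frac14$, the right side of (4) is negative and there is nothing to prove. Let $\frac14\le c\le\frac12$. Then $z_0\ge\frac34\ge-z_2$, so $x_0$ is the largest coordinate of $x$. It follows that
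$$3F\ge S\ln\frac{S}{x_0}\ge x_1+x_2\ge\tfrac12(z_1-z_2)^2=\tfrac32\sin^2u .$$
The right side of (4) is convex in $c$, so it is at most $\max\{0,\ 0.0247-t/12\}$. We compare this with $\frac12\sin^2u$ in three ranges.

- If $u\le\pi/9$, then $t\ge\frac12$ and the maximum is $0$.
- If $\pi/9\le u\le\pi/6$, then $t\ge0$ and the maximum is at most $0.0247<\frac12\sin^2(\pi/9)$.
- If $u\ge\pi/6$, the maximum is less than $0.109<\frac18\le\frac12\sin^2u$.

This completes the proof of (4).

*Step 6. Taking Expectations.* By Lemma 1, (3) and (4),
$$H\ge\mathbb E\,F\ge0.485-0.2178-\tfrac19>0.156 .$$
Since $(\ln3-0.156)/\ln2<1.36$, the theorem follows. ∎

*Proof of Corollary 1.1.* In the coordinates of Step 2, we claim that
$$\tfrac13\Phi_P(x)\ge\tfrac23\big(c-\tfrac12\big)^2+\tfrac4{27}c(1-t).\tag{6}$$
The largest of the $|z_j|$ is either $-z_2$ or $z_0$. In the first case it is at most $1-c$, so
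$$\tfrac13\Phi_P\ge\tfrac23\big(c+\tfrac12\big)^2=\tfrac23\big(c-\tfrac12\big)^2+\tfrac43c,$$
which implies (6). In the second case, with $y=\cos u$,
$$\tfrac13\Phi_P=\tfrac23\big(c-\tfrac12\big)^2+\tfrac13(1-y)(2c+1+y).$$
Now $2c+1+y\ge c(3+y)\ge\frac49c(1+2y)^2$ and $1-t=(1-y)(1+2y)^2$, so (6) holds again.

Taking expectations and using (3) gives $P\ge\frac12-\frac8{81}-\frac{14}{27}\mathbb E\,c$. The result follows because $\mathbb E\,c\le1/\sqrt2$. ∎

### 4.2 One-Way Communication

In the natural one-way protocol, Alice rules out one of the three states and Bob distinguishes the other two as well as he can. We show that this protocol is optimal among one-way protocols. Alice can nevertheless do better by leaving her measurement slightly unfinished until she has heard from Bob. Let $h$ be the binary entropy in nats, and put
$$H_\to=h\big(\tfrac12-\tfrac{\sqrt3}{4}\big)=0.24577\ldots$$

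**Theorem 2.** *The least conditional entropy of a one-way protocol is $H_\to$, which corresponds to $1.23038\ldots$ bits. Some protocol in which Alice, Bob and Alice act in turn yields more than $1.233$ bits.*

*Proof.* There are three steps.

*Step 1. Attaining $H_\to$.* Send $r$ to $-n_k$ with $k$ uniform. Then send $s$ to $\pm in_k$ with equal probabilities. The vector $x$ is always a permutation of $\big(0,\frac32(1+\frac{\sqrt3}2),\frac32(1-\frac{\sqrt3}2)\big)$, so $H=H_\to$.

*Step 2. The One-Way Lower Bound.* By Lemma 1 we may fix $r$ on the unit circle and let $s$ be a random point of the unit circle with mean zero. Some $a_j(r)$ is at most $-\frac12$, and by symmetry we take $j=2$. Write $1+a_2(r)=3\epsilon$, so that $0\le\epsilon\le\frac16$. Then $|\zeta_0(r)\zeta_1(r)|=\frac32(1-2\epsilon)$ and $\mathbb E\,\zeta_0(s)\zeta_1(s)=-\frac12$. Putting $m=x_0+x_1$, we get
$$\mathbb E\,m=3(1-\epsilon),\qquad \mathbb E\,x_2=3\epsilon,\qquad \mathbb E\,2|z_0z_1|\ge\tfrac32(1-2\epsilon).\tag{7}$$

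The function $\mathcal E(C)=h\big((1-\sqrt{1-C^2})/2\big)$ is increasing and convex on $[0,1]$ (Wootters, 1998). It satisfies $\mathcal E(\frac12)=H_\to<\frac14$ and $\mathcal E'(\frac12)=\ln(2+\sqrt3)/\sqrt3<1$. The chain rule for entropy gives
$$\Phi_H(x)=m\,\mathcal E\big(2|z_0z_1|/m\big)+S\,h(x_2/S).$$

Since $\zeta_2(s)=-\zeta_0(s)-\zeta_1(s)$, the Cauchy–Schwarz inequality yields
$$x_2\le3\epsilon\,\big(\zeta_0(r)^{-2}+\zeta_1(r)^{-2}\big)\,m=\frac{4\epsilon(1-\epsilon)}{(1-2\epsilon)^2}\,m\le\tfrac54m .$$
So $x_2/S\le\frac59$. As $h$ is concave and $h(\frac59)>\frac59$, we have $S\,h(x_2/S)\ge x_2$. Bounding $\mathcal E$ below by its tangent at $\frac12$ and using (7), we conclude that
$$\tfrac13\mathbb E\,\Phi_H\ge(1-\epsilon)H_\to-\tfrac{\epsilon}{2}\,\mathcal E'(\tfrac12)+\epsilon\ge H_\to .$$

*Step 3. A Better Two-Way Protocol.* Let
$$\delta=\sqrt3/48,\qquad r'=-\sqrt{1-\delta^2}+i\delta,\qquad r''=e^{-i\pi/3}.$$
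The average $\rho=\frac{24}{25}r'+\frac1{25}r''$ is real.

First send $r$ to $\rho n_k$ with $k$ uniform. Next send $s$ to $\pm in_k$ with equal probabilities. On the branch $(r,s)=(\rho,i)$, send $r$ to $r'$ or $r''$ with probabilities $\frac{24}{25}$ and $\frac1{25}$. On the other five branches use the rotated or conjugated split, which only permutes the coordinates of $x$. The two outcomes are as follows.

| Final $r$ | $x$ (rounded) | $\frac13\Phi_H(x)$ |
|---|---|---|
| $r'$ | $(0.000651,\ 2.856744,\ 0.196732)$ | $<0.24531$ |
| $r''$ | $(1.5,\ 0,\ 0.200962)$ | $<0.20595$ |

By Lemma 1 the corresponding protocol has $H<0.2438$, so it yields more than $1.233$ bits. ∎

### 4.3 Many Observers

As $N$ grows, local and joint measurements both identify the state with probability tending to one. The informative comparison is then the ratio of their losses.

**Theorem 3.** *There is a constant $\kappa>0$ such that, for every $N\ge2$, every protocol for $N$ observers satisfies $H\ge(1+\kappa)H_N^*$ and $P\ge(1+\kappa)P_N^*$.*

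The outcomes of the square-root measurement satisfy a linear relation between the martingales $x$ and $b$ in (2). The first moves of any protocol break this relation, and later moves cannot restore it because its defect is a martingale.

*Proof.* Theorem 1 and Corollary 1.1 cover $N=2$. We show that the best ratio exceeds one for each $N\ge3$, and then that it stays bounded away from one as $N\to\infty$. There are four steps.

*Step 1. An Unavoidable Defect.* We first make a complete splitting process continuous in time. Write the outcome at each node as a step function of the time-one value of a fresh Brownian motion. Let the moving coordinate follow its conditional expectation given the Brownian path so far. The terminal law is unchanged, and only one coordinate moves at any time.

Let $Y=(r_1,\dots,r_N,\,x-\mathbf 1,\,b-\mathbf 1)$, and let $\tau$ be the first time that $\|Y\|=1/100$. This time is reached because the process is complete. For $\mu\in[\frac13,\frac23]$ define
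$$D_j=b_j-(1-2\mu)x_j-\mu(x_{j+1}+x_{j+2}).$$
Both $Y$ and $D$ are bounded continuous martingales that start at zero.

**Lemma 5.** *For every $N$ and every $\mu\in[\frac13,\frac23]$, we have $\mathbb E\|D(\tau)\|^2\ge10^{-5}$.*

*Proof of Lemma 5.* Suppose $r_k$ is moving at a time before $\tau$, and let $da=(a_j(dr_k))_j$. The entries of $da$ sum to zero, and $\|da\|^2=\frac32|dr_k|^2$. We have
$$dx_j=\frac{x_j}{1+a_j(r_k)}\,da_j,\qquad db_j=\frac{-2b_j}{1-2a_j(r_k)}\,da_j .$$
Since $\|Y\|\le1/100$, it follows that $\|dx-da\|\le0.03\|da\|$ and $\|db+2\,da\|\le0.07\|da\|$.

Write $D=b-Lx$. The symmetric matrix $L$ has eigenvalue $1$ on constant vectors and eigenvalue $1-3\mu\in[-1,0]$ on vectors with sum zero. Hence
$$\|dD\|\ge(3-3\mu-0.1)\|da\|\ge0.9\|da\|,\qquad \|dY\|^2\le7\|da\|^2 .$$
These are inequalities between linear functions of $dr_k$, so they pass to quadratic variations. The Itô isometry gives $\mathbb E\|D(\tau)\|^2\ge\frac{0.81}{7}\,\mathbb E\|Y(\tau)\|^2\ge10^{-5}$. ∎

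*Step 2. A Supporting Quadratic Form.* The next lemma identifies the outcomes that a protocol would need in order to match the benchmark.

**Lemma 6.** *Let $N\ge3$ and $\Phi\in\{\Phi_H,\Phi_P\}$. There is a form*
$$Q(z)=\alpha\|z\|^2+2\beta(z_0z_1+z_0z_2+z_1z_2)$$
*such that $\Phi(z_0^2,z_1^2,z_2^2)\ge Q(z)$ on $\mathbb R^3$, with equality exactly at the multiples of permutations of $(1,w,w)$.*

*Proof of Lemma 6.* Since $-\frac18\le g\le\frac1{16}$, equation (1) gives $-\frac1{15}\le w\le\frac1{30}$, and $w\neq0$. By symmetry and homogeneity we may take $z=(1,v_1,v_2)$ with $|v_i|\le1$. Let $d=1+w-2w^2$, and choose
$$\beta=\frac wd,\quad \alpha=-2\beta w\qquad\text{for }\Phi_P,$$
$$\beta=\frac{w\ln(1/w^2)}{d},\quad \alpha=\ln(1+2w^2)-2\beta w\qquad\text{for }\Phi_H.$$
Substitution shows that $\Phi-Q$ and its gradient vanish at $v=(w,w)$. In both cases $\alpha\le0$ and $-0.4\le\beta\le0.23$. The Hessian of $Q$ in $v$ is therefore at most $0.8I$.

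Since $\Phi_P=v_1^2+v_2^2$, the function $\Phi_P-Q$ is strictly convex. This settles the first case.

For entropy, write $\Phi_H=S\ln S-\sum_iv_i^2\ln v_i^2$ with $S=1+v_1^2+v_2^2$. The Hessian of $S\ln S$ is at least $2I$. The function $-v^2\ln v^2$ is continuously differentiable, with second derivative $2\ln(1/v^2)-6$ for $v\neq0$. Because $2\ln(1/0.09)-4>0.8$, the function $\Phi_H-Q$ is strictly convex on $[-0.3,0.3]^2$.

It remains to show that $\Phi_H>Q$ outside this square. We have
$$-(|v_1|+|v_2|)\le v_1+v_2+v_1v_2\le\tfrac32(|v_1|+|v_2|),$$
so $Q\le0.8(|v_1|+|v_2|)$. Using $S\ln S\ge S-1$, we obtain
$$\Phi_H-Q\ge k(|v_1|)+k(|v_2|),\qquad k(y)=y^2(1-2\ln y)-0.8y .$$
On $[0,0.3]$ we have $k(y)\ge3.4y^2-0.8y>-0.05$. On $[0.3,1]$ the concave function $y(1-2\ln y)$ is at least $1$ at both endpoints, so $k(y)\ge0.2y\ge0.06$. Hence $\Phi_H-Q>0$ whenever some $|v_i|\ge0.3$. ∎

*Step 3. A Gap for Each $N\ge3$.* Fix $N$ and $\Phi$. By Lemma 6 and (1), the square-root measurement has loss $Q(1,w,w)/(1+2w^2)=\alpha+2\beta g$. By (2), this equals $\frac13\mathbb E\,Q(z)$ for every complete process. The excess loss of the process is thus $\frac13\mathbb E\,R$, where $R=\Phi(x)-Q(z)\ge0$.

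Take
$$\mu=\frac{1+w+w^2}{(1+w)(2+w)}\in[\tfrac13,\tfrac23].$$
Substitution in (2) shows that $D=0$ whenever $z$ is a multiple of a permutation of $(1,w,w)$. So $D$ vanishes wherever $R$ does. Both are continuous on the compact set of terminal points $\{|r_1|=\dots=|r_N|=1\}$. Hence there is a constant $K_N>0$ such that, on this set,
$$\|D\|^2\le\tfrac12\cdot10^{-5}+K_NR .$$
Since $D$ is a martingale, $\mathbb E\|D\|^2\ge\mathbb E\|D(\tau)\|^2$. Lemma 5 then gives $\mathbb E\,R\ge10^{-5}/(2K_N)$ for every complete process.

*Step 4. Large $N$.* Now take $\mu=\frac12$ and write $m_j=x_{j+1}+x_{j+2}$, so that $D_j=b_j-m_j/2$. Let $\nu_j=b_j(\tau)/m_j(\tau)\in[0,1]$, and define the terminal quantity
$$\Lambda=\sum_j\big(2\nu_jb_j-\nu_j^2m_j\big).$$
Optional stopping, Lemma 5 and the bound $m_j(\tau)\le2.02$ give
$$\mathbb E\,\Lambda=\mathbb E\sum_j\frac{b_j(\tau)^2}{m_j(\tau)}=\frac32+\mathbb E\sum_j\frac{D_j(\tau)^2}{m_j(\tau)}\ge\frac32+4\cdot10^{-6}.\tag{8}$$

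Consider a terminal point. By symmetry suppose that $x_0$ is largest, and put $e=\Phi_P(x)=x_1+x_2$. By (2),
$$g^2\Lambda=\sum_j\big(2\nu_jg\,z_{j+1}z_{j+2}-\nu_j^2g^2m_j\big).$$
The terms $j=1$ and $j=2$ are at most $z_2^2$ and $z_1^2$, by completing the square. The term $j=0$ is at most $|g|e$. Therefore
$$\Phi_P(x)\ge\frac{g^2\Lambda}{1+|g|}.\tag{9}$$

Let $\ell=\ln(1/g^2)$, and take $N$ large enough that $\ell\ge10$. We claim that
$$\Phi_H(x)\ge(\ell-4\ln\ell)\,\frac{g^2\Lambda}{1+|g|}.\tag{10}$$
We always have $\Phi_H\ge e\ln(S/e)$. If $e\le g^2\ell^4S$, then (10) follows from this and (9). Otherwise,
$$g^2\Lambda\le2|g|\sum_{i<j}|z_iz_j|\le4|g|\sqrt{Se}\le\frac{4e}{\ell^2}.$$
The right side of (10) is then at most $4e/\ell\le e\ln\frac32$. This is at most $\Phi_H$ because $e\le\frac23S$, so (10) holds in both cases.

As $N\to\infty$, equation (1) gives $w\sim g/2$. Hence $P_N^*\sim g^2/2$ and $H_N^*\sim g^2\ell/2$. By Lemma 1 and (8)–(10), both $P/P_N^*$ and $H/H_N^*$ are at least $1+2\cdot10^{-6}$ for all protocols once $N$ is large. Step 3 covers the finitely many remaining values of $N\ge 3$. ∎

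## 5 Concluding Discussion

We have shown that, for the double trine, one-way protocols, two-way protocols and joint measurements extract strictly increasing amounts of information. Together with the construction of Wootters (2005), Theorem 1 also separates LOCC from measurements with product effects. The loss is therefore caused by the requirement that observers act one at a time, and Lemma 2 captures enough of that requirement to quantify it.

We have not determined the exact LOCC value. It lies between the 1.262 bits found numerically by Peres and Wootters (1991) and our bound of 1.36 bits. We do not expect the upper bound to be tight, since it uses only the two moment conditions in (3). The constant in Theorem 3 is not explicit, because Step 3 of its proof uses compactness.

Two questions seem natural. The first is whether other separately concave functions can close the remaining gap for two observers. The second is to find the limiting ratio of local to joint losses as the number of observers grows.

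## References

Arulandu, A. (2026). Resolving the edge of a quantum pyramid. arXiv:2606.14698.

Aumann, R. J. and Hart, S. (1986). Bi-convexity and bi-martingales. *Israel Journal of Mathematics*, 54, 159–180.

Bennett, C. H., DiVincenzo, D. P., Fuchs, C. A., Mor, T., Rains, E., Shor, P. W., Smolin, J. A., and Wootters, W. K. (1999). Quantum nonlocality without entanglement. *Physical Review A*, 59, 1070–1091.

Braverman, M., Garg, A., Pankratov, D., and Weinstein, O. (2013). From information to exact communication. *Proceedings of the 45th ACM Symposium on Theory of Computing*.

Childs, A. M., Leung, D., Mančinska, L., and Ozols, M. (2013). A framework for bounding nonlocality of state discrimination. *Communications in Mathematical Physics*, 323, 1121–1153.

Chitambar, E., Duan, R., and Hsieh, M.-H. (2014). When do local operations and classical communication suffice for two-qubit state discrimination? *IEEE Transactions on Information Theory*, 60. arXiv:1308.1737.

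Chitambar, E. and Hsieh, M.-H. (2013). Revisiting the optimal detection of quantum information. *Physical Review A*, 88, 020302(R).

Cohen, S. M. (2019). Local approximation of multipartite quantum measurements. arXiv:1912.02330.

Decker, T. (2005). Symmetric measurements attaining the accessible information. arXiv:quant-ph/0509122.

Englert, B.-G. and Řeháček, J. (2010). How well can you know the edge of a quantum pyramid? *Journal of Modern Optics*, 57, 218–226.

Holevo, A. S. and Utkin, A. V. (2025). Quantum accessible information and classical entropy inequalities. arXiv:2506.06700.

Kleinmann, M., Kampermann, H., and Bruß, D. (2011). Asymptotically perfect discrimination in the local-operation-and-classical-communication paradigm. *Physical Review A*, 84, 042326.

Ma, N. and Ishwar, P. (2013). The infinite-message limit of two-terminal interactive source coding. *IEEE Transactions on Information Theory*, 59.

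Massar, S. and Popescu, S. (1995). Optimal extraction of information from finite quantum ensembles. *Physical Review Letters*, 74, 1259–1263.

Peres, A. and Wootters, W. K. (1991). Optimal detection of quantum information. *Physical Review Letters*, 66, 1119–1122.

Wootters, W. K. (1998). Entanglement of formation of an arbitrary state of two qubits. *Physical Review Letters*, 80, 2245–2248.

Wootters, W. K. (2005). Distinguishing unentangled states with an unentangled measurement. arXiv:quant-ph/0506149.
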